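# The Logvinenko–Sereda inequality on metric graphs by averaging difference quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Egidi, Mugnolo and Seelmann proved that a function on a family of intervals which satisfies Bernstein inequalities is controlled by its restriction to any measurable sampling set. They deduced spectral inequalities for magnetic Laplacians on metric graphs. We give a short, self-contained proof of both theorems, with better constants. The main step is an induction in which the square root of a difference quotient is averaged over the sampling set. It uses no complex analysis, no inequality for polynomials, and no selection of points or intervals.

## 1. The theorems

Let $\mathcal E$ be the disjoint union of finitely or countably many edges $I_e$. Each edge is either $[0,\ell_e]$ with $0<\ell_e<\infty$, or $[0,\infty)$, in which case $\ell_e=\infty$. Functions are complex-valued, derivatives are taken edgewise, and $W^{m,2}(\mathcal E)=\bigoplus_e W^{m,2}(0,\ell_e)$. We write $\|f\|$ for the norm in $L^2(\mathcal E)$ and $\|f\|_\omega$ for the norm in $L^2(\omega)$.

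Let $0<\gamma\le1$ and $\rho>0$. A measurable set $\omega\subset\mathcal E$ is **$(\gamma,\rho)$-sampling** if every edge is a finite or countable union of closed intervals $J$ with disjoint interiors such that
$$|J|\le\rho,\qquad |\omega\cap J|\ge\gamma|J|.$$
We call the intervals $J$ of positive length *cells*. They partition $\mathcal E$ up to a null set.

**Theorem 1.** *Let $0\ne f\in\bigcap_m W^{m,2}(\mathcal E)$ satisfy $\|f^{(m)}\|^2\le C_B(m)\|f\|^2$ for all $m\ge0$, and suppose that*
$$h:=\sum_{m\ge0}C_B(m)^{1/2}\,\frac{(10\rho)^m}{m!}<\infty .$$
*Then, for every $(\gamma,\rho)$-sampling set $\omega$,*
$$\|f\|_\omega^2\;>\;3\Big(\frac{\gamma}{48}\Big)^{\frac{2\log h}{\log5}+2}\|f\|^2\;\ge\;12\Big(\frac{\gamma}{48}\Big)^{\frac{4\log h}{\log 2}+5}\|f\|^2. \tag{1}$$

For the second theorem, assume $\inf_e\ell_e>0$, and let $A$ be real-valued and integrable on compact subsets of each $I_e$. Put $Df=if'+Af$. Let $W_A$ be the space of edgewise locally absolutely continuous $f\in L^2(\mathcal E)$ with $Df\in L^2(\mathcal E)$. The boundary values of $f\in W_A$ are
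$$\Psi_\pm f=(\pm f_e(0))_e\oplus(f_e(\ell_e))_{e:\,\ell_e<\infty}.$$
They lie in the space $\mathcal H$ of square-summable families indexed by the endpoints. For a closed subspace $Y\subset\mathcal H$, the magnetic Laplacian $H=-\Delta_{A,Y}$ is
$$Hf=D^2f,\qquad \operatorname{Dom}H=\{f\in W_A:\ Df\in W_A,\ \Psi_+f\in Y,\ \Psi_-Df\in Y^\perp\}.$$
It is self-adjoint, and
$$\langle Hu,u\rangle=\|Du\|^2\qquad(u\in\operatorname{Dom}H). \tag{2}$$
These standard facts are verified in the appendix.

**Theorem 2.** *Let $\lambda\ge0$ and $f\in\operatorname{Ran}\mathbf 1_{(-\infty,\lambda]}(H)$. Let $g=f$ or $g=Df$, and suppose $g\ne0$. Then, for every $(\gamma,\rho)$-sampling set $\omega$,*
$$\|g\|_\omega^2\;>\;3\Big(\frac{\gamma}{48}\Big)^{\frac{20\rho\sqrt\lambda}{\log5}+2}\|g\|^2\;\ge\;12\Big(\frac{\gamma}{48}\Big)^{\frac{40\rho\sqrt\lambda}{\log2}+5}\|g\|^2. \tag{3}$$

The outer inequalities in (1) and (3) are the main results of Egidi, Mugnolo and Seelmann [EMS, Theorems 2.5 and 2.3]. The condition $Df\neq0$ in the derivative estimate is not stated there, but strict inequality requires it, since otherwise both sides vanish.

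## 2. Earlier proofs and what is new

Inequalities of this kind go back to Kacnel'son [Kac] and Logvinenko–Sereda [LS]. Kovrijkine [Kov] obtained the optimal form of the dependence on $\gamma$.

**The complex-analytic proof.** The proof in [EMS] follows [Kov] and [ES]. It separates good from bad cells and proves analyticity on the good ones. In each good cell it finds a point where all derivatives are controlled, and continues $f$ into the complex plane. It then quotes Kovrijkine's lemma on analytic functions and passes to $L^2$ by a level-set argument. That lemma in turn rests on Blaschke products, Harnack's inequality and Remez's inequality; see [PT, Appendix A].

**Real-variable proofs.** The simplest global argument I know is Marbach's, for band-limited functions on $\mathbb R^d$ [Mar, Appendix A.5]. He applies a Remez-type inequality in every cell and then uses Bernstein's inequality. This avoids both the good and bad cells and Harnack's inequality. Section 4 uses the same scheme.

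In this scheme the difficulty lies in the local inequality. There are two standard routes to it.

- One can apply Remez's inequality to a Taylor polynomial, as Yomdin does [Yom]. This multiplies the Taylor remainder by the Remez constant, which is about $(4/\gamma)^n$ in degree $n$ for small $\gamma$. The hypothesis of Theorem 1 supplies only decay like $10^{-n}$, so this route does not give the theorem for small $\gamma$.

- One can interpolate at well-spread points of the observation set. See Green, Le Balc'h, Martin and Orsoni [GLMO, §3.2], who simplify a Bang-type estimate of [NSV]. For an $L^2$ bound this route has four steps: discard the part of the set where $|f|$ is large, select separated nodes in the rest, estimate the Lagrange basis polynomials, and apply the interpolation error formula.

**What is new.** The new contribution is the proof of the local inequality, Lemma 3. One induction replaces all four steps. Its only ingredients are the fundamental theorem of calculus, Fubini's theorem, the inequality $\sqrt{s+t}\le\sqrt s+\sqrt t$, and the integral of $|x|^{-1/2}$. It gives an integral over the observation set directly, with a remainder independent of $\gamma$.

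The reduction of Theorem 2 to Theorem 1 follows [EMS], with one simplification. We treat $f$ and $Df$ together, which removes the dual Laplacian and the polar decomposition used there.

## 3. The local inequality

For a function $v$ on an interval $J$, let $\operatorname{osc}v=\sup_{x,y\in J}|v(x)-v(y)|$.

**Lemma 3.** *Let $J$ be a compact interval and let $S\subset J$ be measurable with $|S|\ge\gamma|J|>0$. Put $M(u)=\frac1{|S|}\int_S|u|^{1/2}$. Then, for all $n\ge0$ and $u\in C^n(J)$,*
$$\sup_J|u|^{1/2}\le\Big(\frac{48}\gamma\Big)^{n/2}M(u)+\Big(\frac{|J|^n}{n!}\operatorname{osc}u^{(n)}\Big)^{1/2}. \tag{4}$$

*Proof.* By scaling we may take $J=[0,1]$. Put $K=\sqrt{48/\gamma}$. For $n=0$, average the inequality $\sup|u|^{1/2}\le|u(a)|^{1/2}+(\operatorname{osc}u)^{1/2}$ over $a\in S$.

Assume (4) for $n$, and let $u\in C^{n+1}(J)$. For $a\in S$ consider the difference quotient
$$u_a(x)=\frac{u(x)-u(a)}{x-a}=\int_0^1u'\big(a+t(x-a)\big)\,dt,$$
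where the integral defines the value at $x=a$. Differentiating $n$ times under the integral produces a factor $t^n$. Hence $u_a\in C^n(J)$ and
$$\operatorname{osc}u_a^{(n)}\le\frac{\operatorname{osc}u^{(n+1)}}{n+1}.$$
Since $|u|\le|u(a)|+|u_a|$ on $J$, the induction hypothesis for $u_a$ gives
$$\sup|u|^{1/2}\le|u(a)|^{1/2}+K^nM(u_a)+\Big(\frac{\operatorname{osc}u^{(n+1)}}{(n+1)!}\Big)^{1/2}. \tag{5}$$

Now average over $a\in S$. Among sets of measure $|S|$, the integral of $a\mapsto|x-a|^{-1/2}$ is largest on the interval centred at $x$, where it equals $\sqrt{8|S|}$. By symmetry in $x$ and $a$,
$$\frac1{|S|}\int_SM(u_a)\,da\le\frac1{|S|^2}\int_S\int_S\frac{|u(x)|^{1/2}+|u(a)|^{1/2}}{|x-a|^{1/2}}\,dx\,da\le2\sqrt{\frac8\gamma}\;M(u).$$
So the first two terms on the right of (5) have average at most $\big(1+K^n\sqrt{32/\gamma}\,\big)M(u)$. This is at most $K^{n+1}M(u)$, because $\gamma\le 1\le K$ and $1+\sqrt{32}<\sqrt{48}$. ∎

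## 4. Proof of Theorem 1

Let $n\ge0$, let $J$ be a cell, and put $S=\omega\cap J$. Since $f\in W^{n+1,2}(J)\subset C^n(J)$, Lemma 3 applies to $f$ on $J$. By Hölder's inequality,
$$M(f)^4\le\frac1{\gamma|J|}\int_S|f|^2,\qquad \big(\operatorname{osc}f^{(n)}\big)^2\le|J|\int_J|f^{(n+1)}|^2 .$$
Raise (4) to the fourth power, use $(s+t)^4\le8(s^4+t^4)$, and multiply by $|J|$. As $|J|\le\rho$, we get
$$\int_J|f|^2\le\frac8\gamma\Big(\frac{48}\gamma\Big)^{2n}\int_{\omega\cap J}|f|^2+8\Big(\frac{\rho^{n+1}}{n!}\Big)^2\int_J|f^{(n+1)}|^2 .$$
Summing over all cells gives
$$\|f\|^2\le\frac16\Big(\frac{48}\gamma\Big)^{2n+1}\|f\|_\omega^2+8\Big(\frac{\rho^{n+1}}{n!}\,\|f^{(n+1)}\|\Big)^2. \tag{6}$$

Since $f\ne0$, we have $h\ge C_B(0)^{1/2}\ge1$. Choose $n\ge0$ with $5^n\le2h<5^{n+1}$. The term $m=n+1$ of the series defining $h$ is at most $h$, and $n+1\le2^n$. Therefore
$$\frac{\rho^{n+1}}{n!}\|f^{(n+1)}\|\le\frac{(n+1)h}{10^{n+1}}\|f\|\le\frac{h}{2\cdot5^{n+1}}\|f\|<\frac14\|f\|.$$
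The last term of (6) is thus less than $\frac12\|f\|^2$, and so
$$\|f\|_\omega^2>3\Big(\frac\gamma{48}\Big)^{2n+1}\|f\|^2 .$$
As $2n+1\le2\log_5(2h)+1\le2\log_5h+2$, this proves the first inequality in (1). The second follows from $2\log_5h\le4\log_2h$ and $12(\gamma/48)^3\le3$. ∎

## 5. Proof of Theorem 2

The function $f$ lies in the domain of every power of $H$. Hence $D^{2k}f=H^kf$ and $D^{2k+1}f=DH^kf$ belong to $W_A$ for all $k\ge0$. Using self-adjointness, and also (2) when $m$ is odd, we obtain
$$\|D^mf\|^2=\langle H^mf,f\rangle\qquad(m\ge0).$$
The spectral measure of $f$ is supported in $[0,\lambda]$, so $\|D^{m+1}f\|^2\le\lambda\|D^mf\|^2$ for every $m$. Consequently, for both $g=f$ and $g=Df$,
$$\|D^mg\|^2\le\lambda^m\|g\|^2\qquad(m\ge0).$$

Let $U$ be multiplication by $\exp\big(-i\int_0^xA_e(s)\,ds\big)$ on each edge. For edgewise locally absolutely continuous $v$,
$$|Uv|=|v|,\qquad i(Uv)'=UDv. \tag{7}$$
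Thus $Ug\in W^{m,2}(\mathcal E)$ and $\|(Ug)^{(m)}\|^2=\|D^mg\|^2\le\lambda^m\|Ug\|^2$ for all $m$. Apply Theorem 1 to $Ug$ with $C_B(m)=\lambda^m$, so that $h=e^{10\rho\sqrt\lambda}$. Since $|Ug|=|g|$, this gives (3). ∎

## 6. Remarks

**Why the square root.** Unrolled, the induction in Lemma 3 is Newton interpolation at independent, uniformly distributed points of $S$. Such nodes can be close together, and $|x-a|^{-1}$ has infinite mean. Its square root has finite mean, so the nodes need not be separated. Taking a fractional power to integrate a simple pole is a familiar device elsewhere, notably in the Aizenman–Molchanov method for Anderson localization [AM].

**Finite smoothness.** The proof of (6) uses only $f\in W^{n+1,2}(\mathcal E)$. The proof of Theorem 1 then needs a Bernstein inequality for just one derivative.

**The exponents.** Take $\mathcal E=[0,1]$, $\rho=1$, $\omega=[0,\gamma]$ and $f(x)=x^n$. Then $\|f\|_\omega^2=\gamma^{2n+1}\|f\|^2$ and $f^{(n+1)}=0$, so the power of $\gamma$ in (6) is optimal. With the smallest admissible $C_B$,
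$$h=\sum_{m=0}^n\binom nm10^m\sqrt{\frac{2n+1}{2n-2m+1}}\le\sqrt{2n+1}\;11^n.$$
Letting $\gamma\to0$ and then $n\to\infty$ shows that the coefficient of $\log h$ in a bound of the form (1) must be at least $2/\log11\approx0.83$. Our coefficient is $2/\log5\approx1.24$, and that of [EMS] is $4/\log2\approx5.77$.

## Appendix. The operator $H$

We verify that $H$ is self-adjoint and satisfies (2). The argument is standard (compare [EMS, Appendix A]) and is not needed for Theorem 1.

Let $\delta=\min(1,\inf_e\ell_e)$, and give $W_A$ the norm $(\|f\|^2+\|Df\|^2)^{1/2}$. By (7), $U$ maps $W_A$ isometrically onto $W^{1,2}(\mathcal E)$, so $W_A$ is complete. At an endpoint $p$ of $I_e$, every $v\in W^{1,2}(I_e)$ satisfies
$$|v(p)|^2\le\frac2\delta\int_{I_e}|v|^2+2\delta\int_{I_e}|v'|^2 .$$
Hence $\Psi_\pm:W_A\to\mathcal H$ are bounded. They are also onto: take $U^{-1}v$, where $v$ has the required endpoint values, goes linearly to zero over distance $\delta/2$ from each endpoint, and vanishes elsewhere.

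For $f,g\in W_A$ we have $(Df)\bar g-f\,\overline{Dg}=i(f\bar g)'$. Moreover, $f\bar g=Uf\,\overline{Ug}$ tends to zero along infinite edges. Integration gives
$$\langle Df,g\rangle-\langle f,Dg\rangle=i\langle\Psi_+f,\Psi_-g\rangle_{\mathcal H}. \tag{8}$$

Let $T$ be the restriction of $D$ to $\{f\in W_A:\Psi_+f\in Y\}$. It is closed because $Y$ is closed. Its domain contains $U^{-1}\varphi$ for every test function $\varphi$ supported in the interior of an edge, so $T$ is densely defined. Testing against these functions shows that every $g\in\operatorname{Dom}T^*$ lies in $W_A$ and satisfies $T^*g=Dg$. Since $\Psi_+(\operatorname{Dom}T)=Y$, formula (8) yields
$$\operatorname{Dom}T^*=\{g\in W_A:\Psi_-g\in Y^\perp\}.$$
Thus $H=T^*T$, which gives (2). Finally, $T^*T$ is self-adjoint for every closed, densely defined $T$, by von Neumann's theorem [Kat, Theorem V.3.24].
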